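# Failure of Condensation and Metastability of Coexisting Condensates in Non-reversible Inclusion Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inclusion process with vanishing diffusivity $d_N$ has been expected to gather all of its $N$ particles at one site, whatever the underlying irreducible random walk. We show that this is false, already on four sites, and we describe what happens instead. First, on every finite graph the occupied sites form an independent set when $Nd_N\log N\to0$. As long as no neighboring site can invade, the masses on such a set follow an explicit differential equation on the time scale $d_N^{-1}$. These equations approximate every smooth dynamics on the simplex that preserves its faces, and every mass profile is the stationary profile of some inclusion process. Second, on two-layer graphs we prove an Eyring–Kramers law and a Markov chain model reduction on the time scale $d_N^{-2}$, with metastable states that may consist of several condensates. The proofs use perturbed test functions and Lyapunov bounds in a setting in which the invariant measure is unknown, and share with the approximation method of Kim and Seo the use of explicit proxies for equilibrium potentials.

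## 1. Introduction

Many stochastic systems remain for a long time near one state and then move abruptly to another. Spin systems at low temperature, diffusions with small noise and condensing particle systems are the standard examples, and the monograph [3] gives an account of the theory. For particle systems, the long-lived states are usually those in which one site, the *condensate*, holds almost all the mass.

This article concerns the inclusion process [8, 9]. Its $N$ particles move on a finite set $S$ with irreducible rates $r$, attract each other, and diffuse at a small rate $d_N$.

### 1.1. Condensation and metastability of inclusion processes

**Reversible case.** If $r$ is reversible, the invariant measure has a product form. When $d_N\log N\to0$, it concentrates on the configurations with all particles at one site [2, 9]. The motion of the condensate was first obtained in the symmetric case [10]. Bianchi, Dommers and Giardinà [2] found three time scales, $1/d_N$, $N/d_N^2$ and $N^2/d_N^3$, and Kim [11, 12] established the last two on general graphs. For a recent result on growing tori, see [13].

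**Non-reversible case.** The product form survives when the uniform measure is invariant for $r$, as in the totally asymmetric model of [4]. In general, no formula for the invariant measure is available. The closest earlier work is by Kim and Seo [15], who identified the first time scale $1/(Nd_N)$ of the asymmetric dynamics. They describe condensation as the widely expected behavior. They prove it when all rates between distinct sites are positive and $d_N$ is below a negative power of $N$ that depends on $|S|$. To our knowledge, two questions have remained open.

1. Does condensation occur for every irreducible $r$?
2. How does the system move between non-adjacent sites, from which the condensate cannot escape on the first time scale?

**Contributions.** The answer to the first question is negative. The property that does hold on every graph is that adjacent sites are not occupied together (Theorem 3.1). On non-adjacent sites, any number of condensates can coexist in stationarity, in any prescribed proportions (Theorem 3.5).

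For the second question, we derive the equation governing the exchange of mass on an arbitrary graph (Theorem 3.2). We then determine the metastable behavior on the scale $d_N^{-2}$ for the two-layer graphs of Section 2.3 (Theorems 3.7 and 3.8).

### 1.2. Test functions without a known invariant measure

**A related method.** In their study of the Ising and Potts models [16], Kim and Seo dispense with the Dirichlet and Thomson principles. They build a proxy for the equilibrium potential from auxiliary Markov chains, apply the generator to it, and show that the residual contributes only on the metastable sets. Reversibility is not needed. The method has since been applied to a two-species zero-range process [14].

**Difficulty of the present problem.** In [16] the residual is summed against an explicit Gibbs measure, which yields an approximation in $H^1$. Here the invariant measure $\mu_N$ is itself the main unknown.

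**Pairing with the Green function.** For a configuration $\xi$, a target set $\mathcal Q$ with hitting time $\tau_{\mathcal Q}$, and the adjoint equilibrium potential $h^*_{\xi,\mathcal Q}$, one has [1]
$$
\frac{1}{\mathrm{Cap}(\xi,\mathcal Q)}\sum_\eta\mu_N(\eta)\,h^*_{\xi,\mathcal Q}(\eta)\,(\mathcal L\tilde h)(\eta)=\mathbb E_\xi\int_0^{\tau_{\mathcal Q}}(\mathcal L\tilde h)(\eta(t))\,dt. \tag{1.1}
$$
The method of [16] evaluates sums like the one on the left. We evaluate the right-hand side, which does not mention $\mu_N$, by dominating the residual with the drift of a Lyapunov function. We do this twice: for the equilibrium potentials that describe the fast excursions (Section 6), and for those that describe the birth of a new condensate (Section 5).

Several ideas are borrowed. The correctors are perturbed test functions in the sense of [17]. The limiting chain has the structure of the substitution sequences of Champagnat and Méléard [5, 6]. Theorem 3.5 is analogous to Smale's theorem on competing species [18].

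## 2. Models

### 2.1. Inclusion process

Let $S$ be finite with $|S|\ge2$, and let $r:S\times S\to[0,\infty)$ be irreducible with $r(x,x)=0$. On $\mathcal H_N=\{\eta\in\mathbb Z_+^S:\sum_x\eta_x=N\}$, the inclusion process $\eta(\cdot)$ has generator
$$
(\mathcal Lf)(\eta)=\sum_{x,y\in S}\eta_x(d_N+\eta_y)\,r(x,y)\,[f(\eta^{x,y})-f(\eta)],
$$
where $\eta^{x,y}$ results from moving one particle from $x$ to $y$. We always assume $0<d_N\to0$, and we write $d=d_N$. Some results use the following conditions, which also appear in [2]:
$$
\textbf{(D1)}\quad\log(1/d_N)=o(N),\qquad\qquad\textbf{(D2)}\quad d_N\log N\to0.
$$
The process has a unique invariant probability measure $\mu_N$. *Condensation* means that $\mu_N(\max_x\eta_x=N)\to1$.

Two sites are *adjacent* if $r(x,y)+r(y,x)>0$. A set is *independent* if it contains no adjacent pair.

### 2.2. Mass flow on an independent set

Let $A$ be a non-empty independent set, and let $B$ be the set of sites adjacent to $A$. For $z\in B$, define vectors in $\mathbb R^A$ by
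$$
a_z(y)=r(z,y),\qquad b_z(y)=r(y,z),\qquad q_z=a_z-b_z .
$$
The bracket $\langle\cdot,\cdot\rangle$ always involves only the coordinates in $A$. For $\rho\in\mathbb R_+^A$ such that $\langle q_z,\rho\rangle>0$ for all $z\in B$, put
$$
u_z(\rho)=\frac{\langle b_z,\rho\rangle}{\langle q_z,\rho\rangle},\qquad
\beta_y=\sum_{z\in B}a_z(y)u_z,\qquad
\delta_y=\sum_{z\in B}b_z(y)(1+u_z),
$$
$$
g_y=\beta_y-\delta_y=\sum_{z\in B}\big[q_z(y)u_z-b_z(y)\big]. \tag{2.1}
$$
Informally, $d\,u_z$ is the mean occupation of $z$, while $d\beta_y$ and $d\delta_y$ are the birth and death rates per particle at $y$.

Since $\langle\rho,g(\rho)\rangle=0$, the equation
$$
\dot\rho_y=\rho_y\,g_y(\rho),\qquad y\in A, \tag{2.2}
$$
preserves the simplex $\Sigma$ of probability vectors on $A$. It also preserves each face $\Sigma_F$, which consists of the vectors supported in $F\subset A$. We denote the flow by $\Phi_t$ and the vertices by $e_x$, and we regard $\Sigma$ as a subset of $\mathbb R^S$.

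### 2.3. Two-layer models

We call $r$ a *two-layer model* if $S=A\sqcup B$ with $A$ independent and
$$
0<r(y,z)<r(z,y)\qquad\text{for all }y\in A,\ z\in B.
$$
The rates inside $B$ are arbitrary. In such a model $g$ is smooth on all of $\Sigma$, and
$$
g_y(e_x)=\sum_{z\in B}\frac{r(x,z)r(z,y)-r(y,z)r(z,x)}{r(z,x)-r(x,z)}. \tag{2.3}
$$
We write
$$
m=m(\eta)=\sum_{z\in B}\eta_z,\qquad\mathcal V=\{\eta\in\mathcal H_N:m=0\}.
$$

## 3. Main Results

### 3.1. General graphs

**Theorem 3.1.** *For every irreducible $r$ there is a constant $C$ such that, for $N\ge2$,*
$$
\mu_N(\text{two adjacent sites are both occupied})\le CNd_N\log N .
$$

In particular, condensation holds on every complete graph when $Nd_N\log N\to0$. This condition does not depend on $|S|$.

**Theorem 3.2 (Mass flow).** *Let $A$ be independent. Let $\rho(t)\in\Sigma$, $0\le t\le T$, solve (2.2) with $\langle q_z,\rho(t)\rangle>0$ for all $z\in B$ and all $t$. If $\eta(0)$ is supported in $A$ and $\eta(0)/N\to\rho(0)$, then*
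$$
\sup_{t\le T}\big|\eta(t/d_N)/N-\rho(t)\big|\to0\quad\text{in probability.}
$$

### 3.2. Failure of condensation

We say that *the boundary is repelling* if $g_y>0$ on $\{\rho\in\Sigma:\rho_y=0\}$ for every $y\in A$.

**Theorem 3.3.** *Consider a two-layer model with repelling boundary, and assume (D1). Let $\Gamma$ be a compact, invariant, asymptotically stable subset of the interior of $\Sigma$ whose basin of attraction is dense in $\Sigma$. Then $\mathrm{dist}(\eta/N,\Gamma)\to0$ in $\mu_N$-probability.*

**Corollary 3.4.** *Let $S=\{1,2,3,4\}$ and*
$$
r(1,3)=r(1,4)=r(2,3)=r(2,4)=1,\qquad r(3,1)=r(4,2)=2,\qquad r(3,2)=r(4,1)=3,
$$
*with all other rates zero. Under (D1), $\eta/N\to(\frac12,\frac12,0,0)$ in $\mu_N$-probability. Hence condensation fails.*

*Proof.* With $A=\{1,2\}$, equation (2.2) reads
$$
\dot\rho_2=\frac{\rho_1\rho_2(\rho_1-\rho_2)}{(1+\rho_1)(1+\rho_2)},
$$
and $g_2(e_1)=g_1(e_2)=\frac12$. Apply Theorem 3.3 with $\Gamma=\{(\frac12,\frac12)\}$. ∎

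When $Nd_N\log N\to0$, four sites are needed. Indeed, on at most three sites the graph is complete or a path, and irreducible rates on a path are reversible.

One missing edge is also enough. We may add to the example further sites $z\in B$ with $a_z=2b_z$, and arbitrary edges inside $B$, without changing $g$. Thus condensation can fail on the complete graph minus one edge, for every $|S|\ge4$.

**Theorem 3.5 (Universality).** *Let $A$ be a finite set with $|A|\ge2$.*

1. *Let $g^*:\Sigma\to\mathbb R^A$ be smooth with $\langle\rho,g^*(\rho)\rangle=0$. For every integer $j\ge0$ and every $\epsilon>0$, there is a two-layer model on some set $A\sqcup B$ such that $\|g-g^*\|_{C^j(\Sigma)}<\epsilon$.*
2. *For every $p$ in the interior of $\Sigma$, there is a two-layer model such that, under (D1), $\eta/N\to p$ in $\mu_N$-probability.*

**Remark 3.6.** By part (1), every feature of a flow that survives small $C^1$ perturbations occurs in (2.2). This includes hyperbolic periodic orbits when $|A|\ge3$ and horseshoes when $|A|\ge4$.

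For example, take $|A|=3$ and a field with repelling boundary, one hyperbolic source, and one hyperbolic periodic orbit attracting all other interior points. This phase portrait persists under approximation. Theorems 3.2 and 3.3 then give three condensates that exchange mass periodically in the stationary state.

### 3.3. Eyring–Kramers law

Let $p\in\Sigma$ be an equilibrium of (2.2) with support $I=I(p)$. We call $p$ *regular* if it is asymptotically stable within $\Sigma_I$ and $g_y(p)\ne0$ for all $y\in A\setminus I$. Set
$$
\kappa(p)=\sum_{y\in A\setminus I}[g_y(p)]_+ .
$$
We say that the process *starts from $p$* if $\eta(0)$ has support $I$ and $\eta(0)/N\to p$.

**Theorem 3.7 (Eyring–Kramers law).** *Consider a two-layer model under (D1) and (D2), started from a regular equilibrium $p$ with $\kappa=\kappa(p)>0$. For sufficiently small $\epsilon>0$, let*
$$
\tau=\inf\{t:\eta(t)\in\mathcal V,\ |\eta(t)/N-p|>\epsilon\}.
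$$
*Then*
$$
\mathbb E[\tau]=\frac{1+o(1)}{\kappa\,d_N^2}.
$$
*Moreover, for $t\ge0$ and $y\in A\setminus I$,*
$$
\mathbb P\big[d_N^2\tau>t,\ \operatorname{supp}\eta(\tau)=I\cup\{y\}\big]\to\frac{[g_y(p)]_+}{\kappa}\,e^{-\kappa t}.
$$

For a single condensate, the constant is given explicitly by (2.3). In Corollary 3.4, a single condensate begins to split after a mean time asymptotic to $2/d_N^2$.

If $r$ is reversible and all sites of $A$ have the same weight, then $b_z$ is parallel to $q_z$ and $g\equiv0$. This explains why the reversible scale $N/d_N^2$ is longer by a factor $N$.

### 3.4. Markov chain model reduction

A finite set $\mathcal R$ of regular equilibria is *closed* if the following holds for every $p\in\mathcal R$ and every $y\in A\setminus I(p)$ with $g_y(p)>0$. With $F=I(p)\cup\{y\}$, there is $p^y\in\mathcal R\cap\Sigma_F$ that is asymptotically stable within $\Sigma_F$ and attracts all $\rho\in\Sigma_F$ sufficiently close to $p$ with $\rho_y>0$.

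Let $Z(\cdot)$ be the Markov chain on $\mathcal R$ that jumps from $p$ to $p^y$ at rate $[g_y(p)]_+$.

**Theorem 3.8 (Markov chain model reduction).** *Consider a two-layer model under (D1) and (D2), and let $\mathcal R$ be closed. If the process starts from $p\in\mathcal R$, then for every $T>0$ the process $(\eta(t/d_N^2)/N)_{t\le T}$ converges in law in $L^1([0,T];\mathbb R^S)$ to the chain $Z(\cdot)$ started from $p$.*

On the edge $[e_x,e_y]$, equation (2.2) reads $\dot\rho_y=\rho_x\rho_y(g_y-g_x)$. This gives two classes of examples.

- Suppose that $g_y-g_x$ has no zero on $[e_x,e_y]$, for every pair $x\ne y$. Then the vertices form a closed set, and the condensate jumps from $x$ to $y$ at rate $[g_y(e_x)]_+$.
- Suppose that $|A|=2$, and that the zeros of $g_2-g_1$ are simple and interior. Then the vertices and the stable zeros form a closed set.

### 3.5. Comments on the proofs

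Theorems 3.3, 3.7 and 3.8 rest on one estimate, Proposition 4.2. We deduce them from it in Sections 4 and 5, and construct the test functions that prove it in Section 6. Theorem 3.5 is proved in Section 7, and Theorems 3.1 and 3.2 in Section 8.

We do not determine all time scales on an arbitrary graph. Nor do we claim that the condition $Nd_N\log N\to0$ is optimal.

## 4. General Strategy Based on Approximation

In Sections 4–6 we fix a two-layer model, assume (D1), and take $N$ large. The positive constants $c$ and $C$ do not depend on $N$. We put $\gamma=d+1/N$.

### 4.1. Preliminaries

**Lemma 4.1.** *There is $w>1$ such that, for $v\in\{w,w^2\}$,*
$$
\mathcal Lv^m\le CNd\ \text{ on }\mathcal V,\qquad\mathcal Lv^m\le-c\,m(N-m+d)\,v^m\ \text{ on }\mathcal V^c. \tag{4.1}
$$
*Consequently $\mu_N(\mathcal V^c)\le Cd$. Moreover, for $\eta\in\mathcal V$ and every stopping time $\tau$ with finite mean,*
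$$
\mathbb E_\eta\int_0^\tau\mathbf 1_{\mathcal V^c}(\eta(t))\,dt\le Cd\;\mathbb E_\eta\int_0^\tau\mathbf 1_{\mathcal V}(\eta(t))\,dt. \tag{4.2}
$$

*Proof.* The variable $m$ increases and decreases at the respective rates
$$
U=\sum_z(d+\eta_z)\langle b_z,\eta\rangle,\qquad D=\sum_{z,y}\eta_z(d+\eta_y)a_z(y).
$$
Hence $\mathcal Lv^m=(v-1)v^m(U-D/v)$. Choose $w>1$ with $a_z(y)>w^2b_z(y)$ for all $y$ and $z$. Then
$$
U-D/v\le Cd(N-m)-c\,m(N-m+d),
$$
which gives (4.1) because $d\to0$.

By (D1) we have $dw^N\ge1$. Therefore $\mathcal Lw^m\le CNd\,\mathbf 1_{\mathcal V}-cN\mathbf 1_{\mathcal V^c}$. Integrating this against $\mu_N$, or applying Dynkin's formula, gives the remaining claims. ∎

**Trace process.** Let $\zeta(\cdot)$ be the trace of $\eta(\cdot)$ on $\mathcal V$, accelerated by the factor $1/d$, and put $\rho_N=\zeta/N$. For $\xi\in\mathcal V$, let $h_\xi$ be the equilibrium potential between $\xi$ and $\mathcal V\setminus\{\xi\}$. The harmonic extension of $f:\mathcal V\to\mathbb R$ is $\mathbf Hf=\sum_{\xi\in\mathcal V}f(\xi)h_\xi$.

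By [1], $\zeta(\cdot)$ is a Markov chain with invariant measure $\bar\mu=\mu_N(\cdot\mid\mathcal V)$ and generator
$$
\mathcal Gf=d^{-1}\mathcal L\mathbf Hf\qquad\text{on }\mathcal V.
$$

### 4.2. Main estimate

Fix $Y\subset A$ and put $k=\sum_{y\in Y}\eta_y$. For $f:\mathbb Z_+\to\mathbb R$, write $\nabla f(k)=f(k+1)-f(k)$, with the convention $\nabla f(-1)=\nabla f(0)$. We regard $f$ as a function of $\eta$ through $k$, and introduce the auxiliary birth-and-death operator
$$
\overline{\mathcal G}f=\sum_{y\in Y}\Big[(d+\eta_y)\,\beta_y\,\nabla f(k)-\eta_y\,\delta_y\,\nabla f(k-1)\Big].
$$
Here $\beta_y$ and $\delta_y$ are evaluated at $(\eta_x/N)_{x\in A}$.

**Proposition 4.2.** *There are constants $\theta_0,C>0$ such that the following holds for all large $N$. Let $\omega(k)=(1+k)^{-\nu}e^{\theta k}$ with $\nu\in\{0,1,2\}$ and $|\theta|\le\theta_0$. Suppose that, for $0\le k\le N$,*
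$$
|\nabla f(k)|\le M_1\,\omega(k),\qquad(1+k)\,|\nabla f(k+1)-\nabla f(k)|\le M_2N\,\omega(k).
$$
*Then, on $\mathcal V$,*
$$
|\mathcal Gf-\overline{\mathcal G}f|\le C(\gamma M_1+M_2)\,(d+k)\,\omega(k).
$$

We use two special cases. If the first and second differences of $f$ are $O((1+k)^{-\nu})$ and $O((1+k)^{-\nu-1})$, then
$$
\mathcal Gf=\overline{\mathcal G}f+O\big(\gamma(d+k)(1+k)^{-\nu}\big). \tag{4.3}
$$
For $Y=\{y\}$ and $f=e^{\theta k}$, we may take $M_1=C|\theta|$ and $M_2=C\theta^2$. This gives
$$
e^{-\theta k}\,\mathcal Ge^{\theta k}=\theta\,(kg_y+d\beta_y)+O\big((\theta^2+|\theta|\gamma)(d+k)\big). \tag{4.4}
$$

### 4.3. Consequences for the trace process

**Lemma 4.3.** *For all $T,\epsilon>0$ there is $c>0$ such that, uniformly in $\zeta(0)\in\mathcal V$,*
$$
\mathbb P\Big[\sup_{t\le T}|\rho_N(t)-\Phi_t(\rho_N(0))|>\epsilon\Big]\le e^{-cN}.
$$

*Proof.* Put $X_t=\zeta_y(t)-\zeta_y(0)-\int_0^t\zeta_y\,g_y(\rho_N)\,ds$. By (4.4), the process $\exp\{\theta X_t-C(\theta^2+\gamma)Nt\}$ is a supermartingale for $|\theta|\le\theta_0$. Doob's inequality gives, for $0<\theta\le\theta_0$,
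$$
\mathbb P\Big[\sup_{t\le T}|X_t|\ge\epsilon'N\Big]\le2\exp\{-\theta\epsilon'N+CT(\theta^2+\gamma)N\}.
$$
For small fixed $\theta$ this is exponentially small in $N$. Gronwall's lemma completes the proof. ∎

**Lemma 4.4.** *Let $p$ be asymptotically stable within a face $\Sigma_F$, and let $\epsilon>0$. There are $\alpha,\alpha',c>0$ with the following property. If $|\rho_N(0)-p|\le\alpha$, then the probability that $|\rho_N-p|$ exceeds $\epsilon$ by time $t$, before the mass of $\rho_N$ outside $F$ has reached $\alpha'$, is at most $(1+t)e^{-cN}$.*

*Proof.* Choose $\alpha\le\epsilon$ and $T\ge1$ so that solutions in $\Sigma_F$ starting within $2\alpha$ of $p$ stay within $\epsilon/3$ of $p$ and are within $\alpha/3$ of $p$ at time $T$.

By continuous dependence on the initial point, there is $\alpha'>0$ with the following property. Solutions starting within $\alpha$ of $p$, with mass at most $\alpha'$ outside $F$, stay within $\epsilon/2$ of $p$ up to time $T$ and are within $\alpha/2$ of $p$ at time $T$. Now apply Lemma 4.3, with tolerance $\alpha/2$, on successive intervals of length $T$. ∎

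### 4.4. Proof of Theorem 3.3

By Lemma 4.1 it suffices to work with $\bar\mu$. We first exclude the boundary. We then use a comparison of exponential rates in the manner of [7].

*Step 1: the boundary.* Choose $\epsilon_0>0$ so that $g_y\ge c$ on $\{\rho_y\le2\epsilon_0\}$ for every $y$. Let $k=\zeta_y$ and fix a small $\theta>0$. By (4.4),
$$
\mathcal Ge^{-\theta k}\le-c\,\theta\,(d+k)\,e^{-\theta k}\quad\text{if }k\le2\epsilon_0N,
$$
and $\mathcal Ge^{-\theta k}\le CNe^{-2\theta\epsilon_0N}$ otherwise. Since $\bar\mu(\mathcal Ge^{-\theta k})=0$,
$$
\bar\mu(k\le\epsilon_0N)\le CNd^{-1}e^{-\theta\epsilon_0N},
$$
which tends to $0$ by (D1). Thus $\rho_N$ lies in $\mathcal K=\{\rho:\min_y\rho_y\ge\epsilon_0\}$ with $\bar\mu$-probability tending to one.

*Step 2: leaving the attractor.* Let $\mathcal U$ be the closed $\alpha$-neighborhood of $\Gamma$, with $\alpha$ so small that $\mathcal U$ lies in the basin. Attraction is uniform on compact subsets of the basin. Hence there is $T_0$ such that $\Phi_{T_0}(\mathcal U)$ lies within $\alpha/2$ of $\Gamma$. By Lemma 4.3 there is $c_1>0$ such that, from any point of $\mathcal U$,
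$$
\mathbb P[\rho_N(jT_0)\notin\mathcal U]\le je^{-c_1N}\qquad\text{for all }j\ge1. \tag{4.5}
$$

*Step 3: entering the attractor.* The total jump rate of $\zeta$ is at most $CN$. On $\{\min_y\rho_y\ge\epsilon_0/2\}$, each jump $\zeta\to\zeta^{x,y}$ with $x\ne y$ in $A$ has rate at least $cN$. To see this, consider the excursion in which one particle moves from $x$ to a site of $B$ and then directly to $y$.

Fix a small $\chi>0$. Since the basin is open and dense, it contains finitely many closed balls whose centers come within $\chi$ of every point of $\mathcal K$. From a point of $\mathcal K$, one of these balls can be reached by at most $C\chi N$ of the above jumps, without leaving $\{\min_y\rho_y\ge\epsilon_0/2\}$. The chain follows this path, within one unit of time, with probability at least $\frac12e^{-C\chi N}$. Here $C$ does not depend on $\chi$.

Choose $j$ so that the flow maps all the balls within $\alpha/2$ of $\Gamma$ at all times after $jT_0-1$. Lemma 4.3 then gives, from any point of $\mathcal K$,
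$$
\mathbb P[\rho_N(jT_0)\in\mathcal U]\ge\tfrac14e^{-C\chi N}. \tag{4.6}
$$

In stationarity, the probability of being outside $\mathcal U$ at time $0$ and inside at time $jT_0$ equals the probability of the reverse. Hence (4.5) and (4.6) yield
$$
\bar\mu(\rho_N\in\mathcal K\setminus\mathcal U)\le4j\,e^{(C\chi-c_1)N}.
$$
This vanishes if $\chi<c_1/C$. Since $\alpha$ is arbitrarily small, the theorem follows. ∎

## 5. Birth of a New Condensate

In this section we also assume (D2). Fix a regular equilibrium $p$ with support $I$, and put
$$
J=A\setminus I,\qquad J_\pm=\{y\in J:\pm g_y(p)>0\},\qquad\ell=\sum_{y\in J}\zeta_y .
$$
Take $\epsilon$ so small that, on the closed ball $\mathbb B\subset\Sigma$ of radius $2\epsilon$ around $p$, the coordinates in $I$ are positive and no $g_y$ with $y\in J$ vanishes. Let $\sigma$ be the first time at which $|\rho_N-p|>\epsilon$.

### 5.1. Drift estimates

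**Lemma 5.1.** *Write $k=\zeta_y$. There is a constant $L$ such that, when $\rho_N\in\mathbb B$,*
$$
\mathcal G\Big(\frac{-1}{k+L}\Big)\ge c\,\frac{d+k}{(1+k)^2},\qquad\mathcal G\log(k+L)\ge c\,\frac{d+k}{1+k}\qquad(y\in J_+), \tag{5.1}
$$
$$
\mathcal Gk\le Cd-ck\qquad(y\in J_-). \tag{5.2}
$$
*Moreover, everywhere on $\mathcal V$, an empty site of $A$ becomes occupied at rate at most $Cd$, and $\ell$ jumps from $0$ to a value at least $2$ at rate at most $C\gamma d$.*

*Proof.* For $y\in J_+$, the ratio $\beta_y/\delta_y$ is bounded below on $\mathbb B$ by a constant larger than one. For both functions in (5.1), the ratio $\nabla f(k-1)/\nabla f(k)$ tends to one, uniformly in $k$, as $L\to\infty$. Hence $\overline{\mathcal G}f\ge c(d+k)\nabla f(k)$ for large $L$. Now apply (4.3) with $\nu=2$ and $\nu=1$.

Inequality (5.2) is (4.3) with $f(k)=k$ and $\nu=0$.

For the last two claims, evaluate (4.3) at $k=0$, first with $Y=\{y\}$ and $f=\mathbf 1\{k\ge1\}$, and then with $Y=J$ and $f=\mathbf 1\{k\ge2\}$. In the second case $\overline{\mathcal G}f=0$ at $k=0$. ∎

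### 5.2. Proof of Theorem 3.7

*Step 1: bounds on the Green function.* For $y\in J_+$ and any initial state, (5.1) and Dynkin's formula give
$$
\mathbb E\int_0^\sigma\frac{d+\zeta_y}{(1+\zeta_y)^2}\,dt\le C,\qquad\mathbb E\int_0^\sigma\mathbf 1\{\zeta_y\ge1\}\,dt\le C\log N. \tag{5.3}
$$
The first bound shows that the mean time spent with $\zeta_y=0$ is at most $C/d$. Since $J_+\ne\emptyset$ and (D2) holds,
$$
\mathbb E[\sigma]\le C/d\qquad\text{from every initial state.} \tag{5.4}
$$

Now let the process start from $p$. For $y\in J_-$ and any stopping time $\sigma'\le\sigma$, (5.2) and (5.4) give
$$
\mathbb E\,\zeta_y(\sigma')+c\,\mathbb E\int_0^{\sigma'}\zeta_y\,dt\le C. \tag{5.5}
$$
Combining this with (5.3), we obtain
$$
\mathbb E\int_0^\sigma\mathbf 1\{\ell\ge1\}\,dt\le C\log N. \tag{5.6}
$$

*Step 2: there is a single invader.* Consider the jumps at which a new site of $J$ becomes occupied while $\ell\ge1$, and those at which $\ell$ moves from $0$ to at least $2$. By Lemma 5.1, (5.4) and (5.6), their expected number up to time $\sigma$ is at most $C(d\log N+\gamma)$, which tends to $0$. So, with high probability, at most one site of $J$ is occupied at each time up to and including $\sigma$.

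Fix $\epsilon_1\in(0,\epsilon)$, and take $\alpha'$ from Lemma 4.4 with $F=I$ and radius $\epsilon_1$. Let $\sigma_1\le\sigma$ be the first time at which $|\rho_N-p|>\epsilon_1$ or $\ell\ge\alpha'N$.

By (5.4), $\sigma\le d^{-2}$ with high probability. Lemma 4.4 and (D1) then show that $\ell(\sigma_1)\ge\alpha'N$ with high probability. In view of (5.5), this mass sits at a single site $y_*\in J_+$.

By (5.1), $1/(\zeta_{y_*}+L)$ is a supermartingale between $\sigma_1$ and $\sigma$. Hence, for $0\le\chi<1$,
$$
\mathbb P\Big[\min_{\sigma_1\le t\le\sigma}\zeta_{y_*}(t)\le\chi\alpha'N\Big]\le\chi+o(1). \tag{5.7}
$$
Take $\chi=0$. The mean time with $\zeta_{y_*}\ge1$ is at most $C\log N$ by (5.3), and (5.4) controls the exceptional events. Therefore
$$
d\,\mathbb E[\sigma-\sigma_1]\to0. \tag{5.8}
$$

Finally, by Lemma 4.3 and (D1), with high probability $\rho_N$ makes no jump larger than $\epsilon$ before time $d^{-2}$. Thus, with high probability, $\rho_N(\sigma)\in\mathbb B$ and its support is $I\cup\{y_*\}$. In particular, $y_*$ does not depend on $\epsilon_1$, up to events of vanishing probability.

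*Step 3: the test function.* For $y\in J_+$, put $s=\delta_y(p)/\beta_y(p)\in(0,1)$ and
$$
\tilde h_y=1-s^{\zeta_y}.
$$
This is the survival probability of the linear birth-and-death chain with rates frozen at $p$. It serves as the proxy for the equilibrium potential. With $k=\zeta_y$,
$$
\overline{\mathcal G}\tilde h_y=(1-s)s^k\big[(d+k)\beta_y(\rho_N)-k\,\delta_y(\rho_N)/s\big].
$$
Since $(1-s)\beta_y(p)=g_y(p)$, estimate (4.3) yields
$$
\mathcal G\tilde h_y=d\,g_y(p)\,(1-\tilde h_y)+O\Big(\big(|\rho_N-p|+\gamma\big)\frac{d+k}{(1+k)^2}\Big).
$$
The error term is dominated by the drift in (5.1), so its pairing with the Green function is controlled by (5.3). Also, $d\,\mathbb E\int_0^\sigma\tilde h_y\,dt\le Cd\log N\to0$.

For $\lambda\ge0$, Dynkin's formula therefore gives
$$
\mathbb E\big[e^{-\lambda d\sigma_1}\,\tilde h_y(\zeta(\sigma_1))\big]=g_y(p)\,\mathbb E\int_0^{d\sigma_1}e^{-\lambda t}\,dt+O(\epsilon_1)+o(1),
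$$
where the constant in $O(\epsilon_1)$ does not depend on $\epsilon_1$.

By Step 2, $\tilde h_y(\zeta(\sigma_1))-\mathbf 1\{y_*=y\}\to0$ in probability. Replace $\sigma_1$ by $\sigma$ using (5.8), and let $\epsilon_1\to0$. With $W(\lambda)=\mathbb E\int_0^{d\sigma}e^{-\lambda t}dt$, we obtain
$$
\mathbb E\big[e^{-\lambda d\sigma};\,y_*=y\big]=g_y(p)\,W(\lambda)+o(1).
$$
Summing over $y\in J_+$ gives $1-\lambda W(\lambda)=\kappa W(\lambda)+o(1)$. Hence $W(\lambda)\to1/(\kappa+\lambda)$.

The case $\lambda=0$ shows that $d\,\mathbb E[\sigma]\to1/\kappa$. The case $\lambda>0$ identifies the limiting joint law of $d\sigma$ and $y_*$.

The time that $\eta(\cdot)$ spends in $\mathcal V$ before $\tau$ equals $\sigma/d$. By (4.2), the remaining time has mean $O(1/d)=o(d^{-2})$. This proves the theorem. ∎

**Remark 5.2.** Let $p=e_x$, let $\xi^x$ be the configuration with all particles at $x$, and let $\mathcal Q$ be the set hit at time $\tau$. By (4.2) and (5.6), the mean time spent at $\xi^x$ before $\tau$ is $(1-o(1))\mathbb E[\tau]$. It also equals $\mu_N(\xi^x)/\mathrm{Cap}(\xi^x,\mathcal Q)$. Thus we obtain the capacity estimate
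$$
\mathrm{Cap}(\xi^x,\mathcal Q)=(1+o(1))\,\kappa(e_x)\,d_N^2\,\mu_N(\xi^x)
$$
without knowing $\mu_N$.

### 5.3. Proof of Theorem 3.8

By (4.2), the clocks of the original process and of its trace agree up to $o(1)$ on the scale $d^{-2}$. It therefore suffices to treat $\rho_N(t/d)$.

Suppose first that $\kappa(p)=0$. Define $\sigma_1$ as above, for an arbitrarily small $\epsilon_1$. By (5.2), $\mathbb E\,\ell(\sigma_1\wedge T/d)\le CT$. Together with Lemma 4.4, this shows that $\sigma_1>T/d$ with high probability. So the limit stays at $p$.

Now suppose that $\kappa(p)>0$. Take $\epsilon$ so small that $\mathbb B$ lies in the neighborhoods appearing in the definition of a closed set. By (5.8), $\rho_N$ is within $\epsilon_1$ of $p$ during all of $[0,\sigma]$ except for a time $o(1/d)$. Theorem 3.7 gives the limiting law of $(d\sigma,y_*)$.

Work on the event $\{y_*=y\}$, and put $F=I\cup\{y\}$. By (5.7), with probability at least $1-\chi-o(1)$, the point $\rho_N(\sigma)$ lies in the set
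$$
\{\rho\in\Sigma_F\cap\mathbb B:\rho_y\ge\chi\alpha'\}.
$$
For $\chi>0$ this is a compact subset of the basin of $p^y$ in $\Sigma_F$.

Put $t_N=C_1\log N$. By Lemma 5.1 and (D2), with high probability no site outside $F$ becomes occupied during $[\sigma,\sigma+t_N]$. Lemmas 4.3 and 4.4 then give, for each $\epsilon_2>0$, a constant $T_2$ such that $\rho_N$ stays within $\epsilon_2$ of $p^y$ during $[\sigma+T_2,\sigma+t_N]$. This holds up to an event of probability $\chi+o(1)$.

For $x\in F\setminus I(p^y)$, the regularity and stability of $p^y$ force $g_x(p^y)<0$. So (5.2), applied at $p^y$, bounds the mean of $\zeta_x(\sigma+t_N)$ on the above event by
$$
Ne^{-c(t_N-T_2)}+Cd.
$$
Here $c$ does not depend on $\epsilon_2$, and the bound vanishes if $C_1>1/c$.

Let $\chi$ and $\epsilon_2$ tend to $0$. We conclude that, at time $\sigma+t_N$, the support is $I(p^y)$ with high probability and $\rho_N\to p^y$ in probability.

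Since $d\,t_N\to0$, the strong Markov property allows us to repeat the argument from $p^y$. Hence the successive states and holding times converge jointly to those of $Z(\cdot)$. As $Z(\cdot)$ makes finitely many jumps in $[0,T]$, convergence in $L^1$ follows. ∎

## 6. Test Functions for the Fast Excursions

In this section we prove Proposition 4.2. Fix $Y$, $f$ and $\omega$ as in its statement, and put
$$
\Lambda=(d+k)\,\omega(k),\qquad R=\gamma M_1+M_2 .
$$
Let $\omega_+$ and $\omega_-$ be the maximum and minimum of $\omega$ on $\{0,\dots,N\}$. Note that $\omega(k\pm1)\le C\omega(k)$.

With $\mathsf r(\eta,\eta')$ denoting the jump rates of $\eta(\cdot)$, we use the product rule
$$
\mathcal L(FG)(\eta)=G(\eta)\,\mathcal LF(\eta)+\sum_{\eta'}\mathsf r(\eta,\eta')\,F(\eta')\,[G(\eta')-G(\eta)]. \tag{6.1}
$$
The jumps between $Y$ and $B$ have total rate at most $C(d+k)(d+m)$. The jumps between $A\setminus Y$ and $B$ have total rate at most $CN(d+m)$.

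### 6.1. Construction of the test function

**Definition 6.1.** Let $q_*=\min_{y,z}q_z(y)>0$. For $z\in B$, put
$$
P_z=\sum_{y\in Y}\big[(d+\eta_y)a_z(y)\nabla f(k)-\eta_yb_z(y)\nabla f(k-1)\big],\qquad
\psi_z=\frac{P_z}{\max\{\langle q_z,\eta\rangle,\ q_*N/4\}} .
$$
Our approximation of the harmonic extension $\mathbf Hf$ is
$$
\tilde f=f(k)+\sum_{z\in B}\eta_z\psi_z .
$$

The functions $\tilde f$ and $\mathbf Hf$ agree on $\mathcal V$.

### 6.2. The residual

**Lemma 6.2.** *On $\mathcal V$ we have $|\mathcal L\tilde f-d\,\overline{\mathcal G}f|\le CRd\Lambda$. Moreover,*
$$
|\mathcal L\tilde f|\le CRm^2\Lambda\ \text{ if }1\le m\le N/2,\qquad|\mathcal L\tilde f|\le CRN^4\omega_+\ \text{ if }m>N/2 .
$$

*Proof.* Let $m\le N/2$. The denominator of $\psi_z$ then equals $\langle q_z,\eta\rangle$, both at $\eta$ and at its neighbors. Directly from the generator,
$$
\mathcal Lf=\sum_z\eta_zP_z-d\sum_{z}\sum_{y\in Y}\eta_yb_z(y)\nabla f(k-1),
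$$
$$
\mathcal L\eta_z=d\langle b_z,\eta\rangle-\eta_z\langle q_z,\eta\rangle+O(m^2).
$$
Since $|P_z|\le CM_1\Lambda$, the second identity gives
$$
\psi_z\,\mathcal L\eta_z=d\,u_zP_z-\eta_zP_z+O(M_1m^2\Lambda/N).
$$
The terms $\eta_zP_z$ cancel in $\mathcal Lf+\sum_z\psi_z\mathcal L\eta_z$, and the remaining main terms add up to $d\,\overline{\mathcal G}f$.

It remains to bound the last term of (6.1) for $F=\eta_z$ and $G=\psi_z$.

- A jump between $Y$ and $B$ changes $P_z$ by at most $C(M_1+M_2N)\omega(k)$. It therefore changes $\psi_z$ by at most $C(M_1/N+M_2)\omega(k)$.
- A jump between $A\setminus Y$ and $B$ affects only the denominator. It changes $\psi_z$ by at most $CM_1\Lambda/N^2$.
- A jump inside $B$ does not change $\psi_z$.

Multiplying by the rates and by $\eta'_z\le m+1$, we obtain
$$
|\mathcal L\tilde f-d\,\overline{\mathcal G}f|\le C(d+m^2)(M_1/N+M_2)\Lambda .
$$
This proves the first claim. The second follows because $|d\,\overline{\mathcal G}f|\le CdM_1\Lambda\le CR\Lambda$.

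For $m>N/2$, the total jump rate is at most $CN^2$, and a jump changes $\tilde f$ by at most $CNM_1\omega_+$. Since $M_1\le NR$, the last claim follows. ∎

### 6.3. Proof of the approximation

**Lemma 6.3.** *If $\theta_0$ is small enough, the function*
$$
\Theta=\frac{\Lambda}{N}(w^m-1)+\frac{d\,\omega_-}{N}(w^{2m}-1)
$$
*satisfies $\mathcal L\Theta\le Cd\Lambda$ on $\mathcal V$, and*
$$
\mathcal L\Theta\le-c\,m^2\Lambda\ \text{ if }1\le m\le N/2,\qquad\mathcal L\Theta\le-N^4\omega_+\ \text{ if }m>N/2 .
$$

*Proof.* A unit change of $k$ changes $\Lambda$ by at most $C(1+\theta_0N)\omega(k)$. Hence (6.1) gives
$$
\mathcal L\big[\Lambda(w^m-1)\big]\le\Lambda\,\mathcal Lw^m+C(1+\theta_0N)(d+m)\,w^m\Lambda . \tag{6.2}
$$
On $\mathcal V$, the claim follows from (6.2), (4.1) and $d\omega_-\le\Lambda$.

For $1\le m\le N/2$, (4.1) gives $\mathcal Lw^m\le-cNmw^m$ and $\mathcal Lw^{2m}\le0$. If $\theta_0$ is small and $N$ is large, the first term of (6.2) dominates the second. Since $w^m\ge cm$, we obtain $\mathcal L\Theta\le-cm^2\Lambda$.

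For $m>N/2$, we have $m(N-m+d)\ge Nd$. Thus (4.1) and (6.2) give
$$
\mathcal L\Theta\le CN^2w^m\omega_+-c\,d^2\omega_-w^{2m}.
$$
Now $\omega_+/\omega_-\le(1+N)^2e^{\theta_0N}$. If $e^{\theta_0}<w^{1/2}$, then (D1) shows that the right-hand side is at most $-N^4\omega_+$ for large $N$. ∎

*Proof of Proposition 4.2.* The function $\mathbf Hf-\tilde f$ vanishes on $\mathcal V$. By Lemmas 6.2 and 6.3,
$$
|\mathcal L(\mathbf Hf-\tilde f)|=|\mathcal L\tilde f|\le-CR\,\mathcal L\Theta\qquad\text{on }\mathcal V^c .
$$
Since $\Theta$ also vanishes on $\mathcal V$, the maximum principle gives $|\mathbf Hf-\tilde f|\le CR\,\Theta$ everywhere.

At a point of $\mathcal V$, the operator $\mathcal L$ applied to either function is a non-negative combination of its values outside $\mathcal V$. Hence
$$
|\mathcal L\mathbf Hf-\mathcal L\tilde f|\le CR\,\mathcal L\Theta\le CRd\Lambda\qquad\text{on }\mathcal V.
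$$
Combine this with the first claim of Lemma 6.2 and divide by $d$. ∎

## 7. Universality of the Mass Flow

*Proof of Theorem 3.5(1).* For $b\in\mathbb R^A$ and $q\in(0,\infty)^A$, put
$$
g^{b,q}(\rho)=\frac{\langle b,\rho\rangle}{\langle q,\rho\rangle}\,q-b .
$$
This expression is linear in $b$, and $g^{b+tq,q}=g^{b,q}$. So we may always assume that $b$ is positive. By (2.1), $g^{b,q}$ is then the contribution of one site $z$ with $b_z=b$ and $a_z=b+q$. Consequently, the fields of two-layer models form exactly the linear span of the $g^{b,q}$. Let $\mathcal W$ be its closure in $C^j(\Sigma)$.

Let $\mathbf 1=(1,\dots,1)$. For a vector field $v$, define $\Pi v=v-\langle v,\rho\rangle\mathbf 1$. For a constant vector $v$ and small $|t|$,
$$
g^{b,\mathbf 1+tv}=-\Pi b+\sum_{i\ge1}t^i\,\big(-\langle v,\rho\rangle\big)^{i-1}\langle b,\rho\rangle\,\Pi v ,
$$
with convergence in $C^j(\Sigma)$. Each Taylor coefficient belongs to $\mathcal W$. Taking $b=e_x$ shows that $\rho_x\,\Pi\,\mathrm{grad}\,\langle v,\rho\rangle^i\in\mathcal W$.

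Powers of linear forms span all polynomials. Therefore $\rho_x\,\Pi\,\mathrm{grad}\,Q\in\mathcal W$ for every polynomial $Q$ on $\mathbb R^A$ and every $x\in A$. Summing over $x$ gives $\Pi\,\mathrm{grad}\,Q\in\mathcal W$. It follows that
$$
\Pi(Qe_x)=\Pi\,\mathrm{grad}(\rho_xQ)-\rho_x\,\Pi\,\mathrm{grad}\,Q\in\mathcal W .
$$
Thus $\mathcal W$ contains $\Pi v$ for every polynomial vector field $v$. Polynomials are dense in $C^j(\Sigma)$ and $\Pi g^*=g^*$, so $g^*\in\mathcal W$. ∎

*Proof of Theorem 3.5(2).* Put
$$
g^*_y(\rho)=\sum_{x}\frac{\rho_x^2}{p_x}-\frac{\rho_y}{p_y}.
$$
Then $\langle\rho,g^*\rangle=0$ and $g^*(p)=0$. Moreover, $g^*_y\ge1$ on $\{\rho_y=0\}$, and
$$
\langle\rho-p,g^*(\rho)\rangle=-\sum_x\frac{(\rho_x-p_x)^2}{p_x}\le-|\rho-p|^2 .
$$

By part (1), choose a two-layer field $g$ close to $g^*$ in $C^1$. After adding the small field $g^{b,\mathbf 1}$ with $b=g(p)$, we may assume that $g(p)=0$. If the approximation is good enough, the boundary is repelling for $g$, and along interior solutions of (2.2),
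$$
\frac{d}{dt}\sum_yp_y\log\frac{p_y}{\rho_y}=\langle\rho-p,g(\rho)\rangle\le-\frac12|\rho-p|^2 .
$$
So $p$ is asymptotically stable and attracts the whole interior of $\Sigma$. Apply Theorem 3.3 with $\Gamma=\{p\}$. ∎

## 8. Proof of the Results on General Graphs

### 8.1. Proof of Theorem 3.1

The Lyapunov function below is adapted from [15]. We use Tucker's theorem [19]: *for every real skew-symmetric matrix $M$, there is a vector $v\ge0$ with $Mv\ge0$ and $v+Mv>0$, coordinatewise.*

Write $\mathcal L=\mathcal L^0+d\,\mathcal L^1$, where $\mathcal L^0$ has rates $\eta_x\eta_yr(x,y)$ and $\mathcal L^1$ has rates $\eta_xr(x,y)$. Under $\mathcal L^0$ the support can only shrink. The absorbing configurations form the set $\mathcal I$ of configurations with independent support.

Let $\eta\notin\mathcal I$, and let $J$ be the set of occupied sites that have an occupied neighbor. Apply Tucker's theorem to $M_{xy}=r(y,x)-r(x,y)$, $x,y\in J$, and put
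$$
\Psi=\sum_{x\in J}v_x\sum_{i=1}^{\eta_x}\frac1i .
$$
As long as all sites of $J$ are occupied,
$$
\mathcal L^0\Psi=-\sum_{y\in J}(Mv)_y\,\eta_y-\sum_{x,y\in J}v_x\,r(y,x)\,\frac{\eta_y}{\eta_x+1}.
$$

If $Mv\ne0$, the first term is at most $-c$. If $Mv=0$, then $v>0$. In that case, take $x\in J$ with $\eta_x$ minimal. Since $x$ has a neighbor in $J$ and $(Mv)_x=0$, some $y\in J$ satisfies $r(y,x)>0$. The corresponding summand is at least $v_xr(y,x)/2$.

In both cases $\mathcal L^0\Psi\le-c$. As $0\le\Psi\le C\log N$, some site of $J$ is emptied within mean time $C\log N$. This can happen at most $|S|$ times. Hence the mean absorption time $u(\eta)$ under $\mathcal L^0$ is at most $C\log N$.

We have $\mathcal L^0u=-\mathbf 1_{\mathcal I^c}$ and $|\mathcal L^1u|\le CN\log N$. The identity $\mu_N(\mathcal Lu)=0$ now gives $\mu_N(\mathcal I^c)\le CNd\log N$. ∎

### 8.2. Proof of Theorem 3.2

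Let $\mathcal K$ be a compact neighborhood of the trajectory in $\mathbb R_+^A$ on which all $\langle q_z,\cdot\rangle$ are positive. As before, put $m=\sum_{z\in B}\eta_z$. Let $\tau$ be the minimum of $T/d$, the exit time of $(\eta_y/N)_{y\in A}$ from $\mathcal K$, and the first time at which a site outside $A\cup B$ is occupied.

For $w>1$ close to one, $\langle a_z/w-b_z,\eta\rangle\ge cN$ before time $\tau$. The computation of Lemma 4.1 then gives
$$
\mathcal Lw^m\le CNd-cNm\,w^m .
$$
Consequently $\mathbb E\int_0^\tau m\,w^m\,dt\le C$, and $\mathbb E\,w^{m(\tau')}\le CN$ for every stopping time $\tau'\le\tau$. The second bound shows that $\sup_{t\le\tau}m/N\to0$ in probability.

Sites outside $A\cup B$ become occupied at rate at most $Cdm$. So the probability that this happens by time $\tau$ is at most $Cd$.

For $y\in A$, consider the test function
$$
\tilde f=\eta_y+\sum_{z\in B}\eta_z\,\frac{\eta_y\,q_z(y)}{\langle q_z,\eta\rangle}.
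$$
Before time $\tau$, the fractions are bounded and change by $O(1/N)$ in a jump, and the total jump rate is at most $CN(d+m)$. We have
$$
\mathcal L\eta_y=\sum_z\big[\eta_z\eta_y\,q_z(y)-d\,\eta_y\,b_z(y)\big]+O(dm),
$$
$$
\mathcal L\eta_z=d\langle b_z,\eta\rangle-\eta_z\langle q_z,\eta\rangle+O(m^2).
$$
The product rule (6.1) therefore gives
$$
\mathcal L\tilde f=d\,\eta_y\,g_y+O(d+m^2).
$$

The error term has expected integral $O(1)$ up to time $\tau$. The jumps of $\tilde f$ are bounded, so its Dynkin martingale has variance $O(N)$ at time $\tau$. Also, $|\tilde f-\eta_y|\le Cm$. Hence
$$
\sup_{t\le\tau}\frac1N\Big|\eta_y(t)-\eta_y(0)-d\int_0^t\eta_y\,g_y\,ds\Big|\to0\quad\text{in probability.}
$$
By Gronwall's lemma, $\eta(t)/N$ stays uniformly close to $\rho(d\,t)$ up to time $\tau$. In particular, it does not leave $\mathcal K$. So $\tau=T/d$ with high probability, and the theorem follows. ∎
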